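\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\hO}{\hat{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fb}{{\mathfrak b}}

\begin{document}

\title[A short proof of monomialization]{A short proof of monomialization of morphisms\\ from 3 folds to surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero. The dominant morphisms of $k$-varieties that are easiest to understand are those given locally by monomials. This condition has two standard forms.

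\begin{Definition}\label{DefMon}
Let $\Phi:X\to Y$ be a dominant morphism of nonsingular varieties.

$\Phi$ is {\bf monomial} if, for each $p\in X$, some regular parameters of $\cO_{Y,\Phi(p)}$ are products of nonnegative powers of uniformizing parameters on an \'etale neighborhood of $p$. (The uniformizing parameters need not vanish at $p$.)

$\Phi$ is {\bf toroidal} with respect to simple normal crossings (SNC) divisors on $X$ and $Y$ if at each point it is formally isomorphic to a toric morphism, in such a way that the divisors correspond to the complements of the tori.
\end{Definition}

We give a short proof of the following two theorems of Cutkosky \cite{C1}. The varieties in them need not be nonsingular, proper or quasi-projective.

\begin{Theorem}\label{ThmMon}
Let $\Phi:X\to S$ be a dominant morphism of $k$-varieties, with $\dim X=3$ and $\dim S=2$. There are products of blowups of nonsingular subvarieties $X_1\to X$ and $S_1\to S$ for which $\Phi$ lifts to a monomial morphism $X_1\to S_1$.
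\end{Theorem}

\begin{Theorem}\label{ThmTor}
Let $\Phi$ be as in Theorem \ref{ThmMon}. Let $D_S$ be a reduced 1 cycle on $S$ such that $X$ is nonsingular and $\Phi$ is smooth outside $E_X=\Phi^{-1}(D_S)_{red}$. There are products of blowups of nonsingular subvarieties $X_1\to X$ and $S_1\to S$ for which $\Phi$ lifts to a morphism $X_1\to S_1$ that is monomial, and is toroidal with respect to the reduced preimages of $E_X$ and $D_S$. All centers of $X_1\to X$ lie over $E_X$.
\end{Theorem}

The proof in \cite{C1} has two parts. The first, which takes about 170 pages, blows up $X$ until $\Phi$ is prepared. The second passes from a prepared morphism to a toroidal one; Cutkosky and Kashcheyeva extended it to $n$-folds in \cite{CK}. Cutkosky later simplified the first part in \cite{C2}, and added a missing case in \cite{C3}. There he introduces an upper semicontinuous invariant, lowers it by local toroidal constructions adapted to a list of normal forms, and then algebraizes and patches these constructions. Belotto da Silva, Bierstone, Grandjean and Milman \cite{BBGM} use the same invariant to principalize logarithmic Fitting ideals on a resolution of a 3 fold, choosing only centers which have a global meaning. Jiang \cite{J1} has given another proof of monomialization in terms of these ideals. In \cite{J2} Jiang obtains a form of preparation by local blowups in all dimensions.

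We keep the division into two parts, and the invariant of \cite{C2}. The simplification is that in the first part we never describe a sequence of blowups. We write down an ideal and apply functorial principalization to it. What we need to know about the result is that a vector field which preserves the ideal lifts. One lifted vector field bounds the invariant at every point upstairs, by an argument about a polynomial in one variable (Proposition \ref{PropKey}). This takes the place of the chart by chart analysis, the algebraization and the patching. The same lifting property shortens the second part to two lemmas.

No result of the papers above is used. We rely on resolution of singularities, functorial principalization, Artin approximation and two classical facts about quadratic transforms. They are stated in Section \ref{SecPrinc}.

\section{An overview of the proof}

After resolving singularities, we have SNC divisors $D$ on $S$ and $E=\Phi^{-1}(D)_{red}$ on $X$. Let $\cJ$ be the ideal of coefficients of the pullback of a generator of $\Omega^2_S(\log D)$. The aim is to make $\cJ$ the unit ideal. One cannot just principalize $\cJ$, because it does not commute with blowing up. For instance, if $u=x$ defines the divisors and $v=xy$, then $\cJ=(x)$. After the blowup $y=z^2+xy_1$ we have $\cJ=x(x,z)$ (compare Section 3.1 of \cite{BBGM}).

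\vskip .1truein
{\bf Step 1.} We measure the failure of $\cJ$ to be invertible by an invariant $\rho$, and make $\rho$ finite (Section \ref{SecRho}).

\vskip .1truein
{\bf Step 2.} We lower the maximum of $\rho$ until $\cJ$ is invertible (Sections \ref{SecKey} and \ref{SecRed}). All but finitely many points of maximal $\rho$ satisfy a monomial condition; we call them plain. We remove the others by principalizing ideals supported at points. Such ideals are algebraic even when written in formal coordinates. When all points of maximal $\rho$ are plain, principalizing one global ideal lowers the maximum.

\vskip .1truein
{\bf Step 3.} Now $\cJ$ is the ideal of a divisor $R$. We blow up points of $S$ to lower the largest coefficient of $R$ to zero (Section \ref{SecTor}).

\vskip .1truein
Several ideas are borrowed. The invariant $\rho$ is the $\sigma_D$ of \cite{C2}, in the notation of \cite{BBGM}. Our charts are the Tschirnhaus forms of \cite{C1} and \cite{C2}, and plain points are a variant of the normal forms of \cite{C2} and \cite{BBGM}. The lifting of vector fields to functorial resolutions is a known principle; see \cite{GKK}, and \cite{B} for invariant ideals. Principalizing the closure of an ideal under logarithmic derivations, as in Step 1, occurs in \cite{ATW}, \cite{BB} and \cite{J2}. The numbers used in Step 3, and the choice of double curves there, are adapted from the second part of \cite{C1}. What is new, as far as we know, is the way lifting is used in Step 2 and at the end of Lemma \ref{LemSmooth}.

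\section{Notations}\label{SecNot}

Varieties are separated and integral, and points are closed. We write $\hO_p$ for the complete local ring at $p$, and $m_p$ for the maximal ideal at $p$. The notation $f\sim g$ means that $f$ is a unit times $g$.

Let $E$ be a SNC divisor on a nonsingular variety $X$. A {\bf monomial} at $p$ is a unit of $\hO_p$ times a product of nonnegative powers of local equations of components of $E$. Any factor of a monomial is a monomial. An ideal generated by monomials is a monomial ideal. The ideal generated by the nonunit monomials at $p$ is denoted by $\fn_p$.

$\cD=\cD_X$ is the sheaf of logarithmic derivations, that is, of derivations preserving the ideal of each component of $E$. It is dual to $\Omega^1_X(\log E)$. Monomial ideals are stable under $\cD$. For an ideal $I$, we let $\cD^rI$ be the ideal generated by all $\xi_1\cdots\xi_s(f)$ with $0\le s\le r$, $\xi_i\in\cD$ and $f\in I$. If $\mu$ is a monomial then $\cD^r(\mu I)=\mu\cD^rI$. We use the same language in $\hO_p$. A variety obtained from $X$ by blowing up carries the reduced preimage of $E$.

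\begin{Definition}\label{DefQP}
Let $\Phi:X\to S$ be a dominant morphism from a nonsingular 3 fold to a nonsingular surface with a SNC divisor $D$. $\Phi$ is {\bf quasi-prepared} if $E=\Phi^{-1}(D)_{red}$ is a SNC divisor and $\Phi$ is smooth outside $E$.
\end{Definition}

\section{Principalization and derivations}\label{SecPrinc}

We use the following published results.

\begin{enumerate}
\item[(R)] (\cite{H}) Every variety can be made nonsingular by a product of blowups of nonsingular subvarieties lying over its singular locus.

\item[(P)] (Theorem 3.69 of \cite{K}, for an ideal with marking 1; see also \cite{W}, \cite{BM}.) Let $X$ be a nonsingular variety, $E$ a SNC divisor with ordered components, and $\cK\ne0$ an ideal sheaf. To these data is assigned a product $\pi:X'\to X$ of blowups of nonsingular subvarieties lying over $V(\cK)$, such that $\cK\cO_{X'}$ is invertible and $\pi^{-1}(E\cup V(\cK))$ is a SNC divisor. If $W\to X$ is smooth, the morphism assigned to the pulled back data is $W\times_XX'\to W$. We call $\pi$ the {\bf principalization} of $\cK$; any ordering of the components will do.

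\item[(A)] (Theorem 1.10 of \cite{Ar}) If a finite system of polynomial equations with coefficients regular at a point $w$ of a variety has a solution in $\hO_w$, then it has a solution on an \'etale neighborhood of $w$.

\item[(Q1)] (Theorem 3 of \cite{Ab}) If $A\subset B$ are two dimensional regular local rings with the same quotient field, and $B$ dominates $A$, then $B$ is obtained from $A$ by finitely many quadratic transforms.

\item[(Q2)] (Embedded resolution of plane curves.) Along any infinite sequence of quadratic transforms of $k[[x,y]]$, a given nonzero series eventually becomes a unit times a product of powers of regular parameters. Completing the rings along the way makes no difference.
\end{enumerate}

\begin{Lemma}\label{LemLift}
Suppose that $V(\cK)\subset E$, $\pi:X'\to X$ is the principalization of $\cK$, and $\pi(p')=p$. Then every logarithmic derivation $\xi$ of $\hO_p$ which preserves $\cK\hO_p$ extends to a logarithmic derivation of $\hO_{p'}$.
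\end{Lemma}

\begin{proof}
The logarithmic derivations preserving $\cK$ form the kernel of the $\cO_X$-linear map $\cD\to{\mathcal Hom}(\cK,\cO_X/\cK)$, and this kernel commutes with completion. So we may assume that $\xi$ is regular on $X$, and that $X$ is affine, with coordinate ring generated by $s_1,\ldots,s_N$.

We apply functoriality to an approximation of the flow of $\xi$. Put $S_i=s_i+t\xi(s_i)+t^2Y_i$, and consider the following equations on $X\times{\mathbb A}^1$ in unknowns $Y_i$ and $M_{ab}$. First, the $S_i$ satisfy the defining relations of the $s_i$. Second, for generators $g_a$ of $\cK$,
$$
g_a(S)=g_a(s)+t\sum_bM_{ab}\,g_b(s).
$$
Third, equations of the same kind hold for the ideal of each component of $E$. There is a formal solution with $S_i=\exp(t\xi)(s_i)$. By (A) there is a solution on an \'etale neighborhood $W$ of $(p,0)$.

This solution gives a morphism $f_1:W\to X$, which agrees with the projection $f_0:W\to X$ on $t=0$. After shrinking $W$, both morphisms are smooth, and they pull back $\cK$ and the components of $E$ to the same data. By (P), $W'=W\times_{f_0,X}X'$ is isomorphic over $W$ to $W\times_{f_1,X}X'$. Thus $f_0$ and $f_1$ lift to $f_0',f_1':W'\to X'$.

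The locus $t=0$ of $W'$ is \'etale over $X'$. The two lifts agree on it outside the preimage of $E$, hence everywhere on it. Therefore
$$
g\mapsto \frac{g\circ f_1'-g\circ f_0'}{t}\Big|_{t=0}
$$
defines a derivation of $\hO_{p'}$, and it extends $\xi$. It preserves the ideal generated by the pullback of a local equation of $E$. In characteristic zero it must then preserve the ideal of each prime factor, so it is logarithmic.
\end{proof}

\begin{Corollary}\label{CorEtale}
If $V(\cK)\subset E$ and $\cK$ is stable under $\cD$, then its principalization satisfies $\cD_{X'}=\pi^*\cD_X$.
\end{Corollary}

\begin{proof}
The natural map $\cD_{X'}\to\pi^*\cD_X$ is surjective by Lemma \ref{LemLift}, and both sheaves are locally free of the same rank.
\end{proof}

\section{The invariant $\rho$}\label{SecRho}

In Sections \ref{SecRho} to \ref{SecTor}, $\Phi:X\to S$ is quasi-prepared.

Let $\cJ=\cJ_{X/S}$ be the ideal sheaf generated by the coefficients, in a basis of $\Omega^2_X(\log E)$, of the pullback of a local generator of $\Omega^2_S(\log D)$. Then $V(\cJ)\subset E$. Write
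$$
\cJ=\cO_X(-R)\,\cI,
$$
where $R$ is an effective divisor supported on $E$ and $V(\cI)$ has codimension at least 2.

\begin{Definition}\label{DefRho}
For $p\in X$, $\rho(p)$ is the least $r$ such that $(\cD^r\cI)_p=\cO_{X,p}$, and is $\infty$ if there is no such $r$. $\Phi$ is {\bf prepared} if $\rho=0$ everywhere, that is, if $\cJ=\cO_X(-R)$.
\end{Definition}

The ideal $\fn_p$ is stable under $\cD$, and $\cD$ induces all derivations of $\hO_p/\fn_p$. So $\rho(p)$ is the order of the image of $\cI$ in $\hO_p/\fn_p$. The set where $\rho>r$ is the closed set $V(\cD^r\cI)$. In particular, $\rho$ is bounded if it is everywhere finite.

\begin{Lemma}\label{LemXK}
Suppose that $V(\cK)\subset E$. There is a product $X_{\cK}\to X$ of blowups of nonsingular subvarieties over $E$, with $X_{\cK}\to S$ quasi-prepared, such that:
\begin{enumerate}
\item $\cK\cO_{X_{\cK}}$ is locally generated by a monomial, and $\rho<\infty$ on $X_{\cK}$.
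\item A logarithmic derivation of $\hO_p$ which preserves $\cK\hO_p$ extends to a logarithmic derivation at every point over $p$.
\item $X_{\cK}\to X$ is an isomorphism over the set of $p\notin V(\cK)$ with $\rho(p)<\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $Y$ be the principalization of $\cK$. On $Y$ the increasing chain $\cD^r\cI_Y$ stabilizes, at an ideal which is stable under $\cD$. Let $Z=X_{\cK}$ be the principalization of this ideal. By Corollary \ref{CorEtale}, $\cJ_{Z/S}=\cJ_{Y/S}\cO_Z$ and $\cD^r\cJ_{Z/S}=(\cD^r\cJ_{Y/S})\cO_Z$. So $\cD^r\cI_Z$ is invertible for large $r$. As it contains $\cI_Z$, it is the unit ideal. The other assertions follow from (P) and Lemma \ref{LemLift}.
\end{proof}

A {\bf local pair} at $q\in D$ is a pair $(u,v)$ of functions regular near $q$, such that $u=0$ is an equation of $D$ and $du\wedge dv$ has no zeros outside $D$. Local pairs exist. At a nonsingular point of $D$ take regular parameters. If $D$ is $u_1u_2=0$, take $u=u_1u_2$ and $v=u_2$.

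Let $\Phi(p)=q$. Then $u$ is a monomial which vanishes on every component of $E$ through $p$, and $du/u$ is part of a basis of the logarithmic 1 forms at $p$. For $f\in\hO_p$, let $J(f)$ be the ideal of coefficients of $\frac{du}{u}\wedge df$. Equivalently,
$$
J(f)=\{\xi(f)\mid \xi\text{ is a logarithmic derivation of }\hO_p\text{ with }\xi(u)=0\}.
$$
The divisor of $\frac{du}{u}\wedge dv$ on $S$ is supported on $D$. So there is a monomial $\mu$ with
\begin{equation}\label{eqmu}
J(v)=\mu\,\cI\hO_p.
\end{equation}

From here until Theorem \ref{ThmPrep} we fix $d\ge2$ and assume that $\rho\le d-1$ on $X$. Set
$$
\Sigma=\{p\in X\mid\rho(p)=d-1\}=V(\cD^{d-2}\cI).
$$

\begin{Definition}\label{DefChart}
A {\bf chart} at $p\in\Sigma$ consists of a local pair $(u,v)$ at $\Phi(p)$ and a presentation $\hO_p=A[[z]]$, with $A=k[[x,y]]$, such that
$$
u\in A\quad\text{and}\quad\partial_z^{d-1}v\sim\mu z.
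$$
\end{Definition}

Suppose that a chart is given. The prime factors of $u$ in $A$ define the components of $E$, so we can choose $x,y$ such that $E$ is $x=0$ or $xy=0$. Let $\eta$ be a generator of the logarithmic 2 forms of $A$. Define a logarithmic derivation $\delta$ by $\frac{du}{u}\wedge df=\delta(f)\eta$ for $f\in A$, and $\delta(z)=0$. Then $J(v)=(\partial_zv,\delta v)$. Expand
$$
v=\sum_{j\ge0}c_jz^j,\qquad c_j\in A.
$$
Since $\mu$ divides $\partial_zv$, the last condition of Definition \ref{DefChart} says exactly that $c_{d-1}=0$ and $c_d\sim\mu$. By (\ref{eqmu}), the elements
\begin{equation}\label{eqb}
b_0=\frac{\delta(c_0)}{c_d},\qquad b_j=\frac{c_j}{c_d}\quad(j\ge1)
\end{equation}
lie in $A$.

\begin{Definition}\label{DefPlain}
A point of $\Sigma$ is {\bf plain} if it has a chart in which $b_0$ is a monomial or zero, and each of $b_1,\ldots,b_{d-2}$ is a monomial or a multiple of $b_0$.
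\end{Definition}

\begin{Lemma}\label{LemChart}
Every point of $\Sigma$ has a chart, and all but finitely many are plain.
\end{Lemma}

\begin{proof}
Let $p\in\Sigma$ lie on $s$ components of $E$, and fix a local pair. After extracting a root of a unit, we have uniformizing parameters $x,y,z$ on an \'etale neighborhood of $p$, vanishing at $p$, such that $u$ is exactly a product of powers of the first $s$ of them. Take $\mu$ to be such a product too. Let $G$ be the coefficient of $\mu$ in $v$. It is a series in the other $3-s$ parameters.

The logarithmic derivations killing $u$ are generated by the partial derivatives in these $3-s$ parameters, together with some $k$-linear combinations of the first $s$ of $x\partial_x,y\partial_y,z\partial_z$. By (\ref{eqmu}), the image of $\cI$ in $\hO_p/\fn_p$ is therefore generated by the partial derivatives of $G$, and possibly $G$ itself. Its order $d-1$ is positive and finite. Hence $s\le2$ and $G-G(0)$ has order $d$. After a linear change of $y,z$ when $s=1$, the term $z^d$ occurs in $G$.

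The regular function $h=\mu^{-1}\partial_z^{d-1}v$ vanishes at $p$, and $\partial_zh$ does not. So on a smaller \'etale neighborhood $U$, the surface $H=\{h=0\}$ is irreducible and is a graph $z=\phi(x,y)$. Replace $z$ with $z-\phi$, which does not change $\partial_z$. After shrinking $U$, $h$ is a unit times $z$ on $U$. This gives a chart at $p$.

Since $h\in\cD^{d-2}\cI$, every point of $U$ over $\Sigma$ lies on the curve $H\cap E$. Translating $x$ and $y$ gives a chart at each such point. Up to units, its $b_j$ are the restrictions to $H$ of the regular functions $\mu^{-1}\delta v$ and $\mu^{-1}\partial_z^jv$. A nonzero regular function on $H$ is a monomial at all but finitely many points of $H\cap E$. As finitely many such $U$ cover $\Sigma$, the Lemma follows.
\end{proof}

\section{The invariant $\rho$ under blowups}\label{SecKey}

Fix a chart at $p\in\Sigma$, a morphism $\pi:X_{\cK}\to X$ as in Lemma \ref{LemXK}, and a point $p'$ over $p$. We write $\cI'$, $J'$ and $\mu'$ for the objects at $p'$ defined by the same local pair. Let $\tau$ be either $z$ or a nonunit of $A$, and assume:
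\begin{enumerate}
\item[(a)] At $p'$, $\tau$ is a monomial which divides $z$.
\item[(b)] $\tau\partial_z$ extends to a logarithmic derivation $\xi$ of $\hO_{p'}$.
\end{enumerate}
Put $z'=z/\tau$.

\begin{Lemma}\label{LemLambda}
The ideal of coefficients of $\pi^*\eta$ at $p'$ is generated by a monomial $\lambda$.
\end{Lemma}

\begin{proof}
$\xi$ takes the value 1 on a logarithmic form at $p'$, namely $dz/z$ if $\tau=z$, and $dz'$ if $\tau\in A$. So $\xi$ is part of a basis of the logarithmic derivations. The form $\eta\wedge dz$ generates the logarithmic 3 forms at $p$. Since $\pi$ is an isomorphism outside $E$, its pullback is a monomial times a generator. Contracting with $\xi$, we see that $\tau\pi^*\eta$ is a monomial times an element of a basis of the logarithmic 2 forms.
\end{proof}

Put $e_0=c_db_0\lambda$, and $e_j=c_db_j\tau^j$ for $j\ge1$. In $\hO_{p'}$ we then have
\begin{equation}\label{eqe}
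v=c_0+w,\qquad w=\sum_{j\ge1}e_j(z')^j,\qquad J'(c_0)=(e_0).
\end{equation}

\begin{Proposition}\label{PropKey}
Assume (a), (b) and
\begin{enumerate}
\item[(c)] Each of $e_0,\ldots,e_{d-2}$ is a monomial or lies in the ideal $(\tau e_0,\tau e_d)$.
\end{enumerate}
Then $\rho(p')\le d-1$. If $\rho(p')=d-1$, then $z'(p')=0$, $e_d\sim\mu'$, and $e_d$ divides every $e_j$.
\end{Proposition}

\begin{proof}
The element $e_{d-1}$ is zero, $e_d$ is a monomial, and $\tau e_d$ divides $e_j$ for $j>d$. So the alternative in (c) holds for all $j\ge0$. For $n\ge1$ set
$$
v_n=\frac{\tau^n}{n!}\,\partial_z^nv=\sum_{j\ge n}\binom{j}{n}e_j(z')^{j-n}.
$$
We have $v_1=\xi(v)\in J'(v)$ and $(n+1)v_{n+1}=\xi(v_n)-n\,\partial_z(\tau)\,v_n$. Hence
\begin{equation}\label{eqvn}
v_n\in\mu'\,\cD^{n-1}\cI'.
\end{equation}
Since $v_d\sim e_d$, $\mu'$ divides $e_j$ for $j\ge d$. By (\ref{eqvn}) and descending induction, it divides $e_j$ for all $j\ge1$. Then $J'(w)\subset(\mu')$, so $\mu'$ also divides $e_0$ by (\ref{eqe}).

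Let $\overline e_j\in k$ be the value of $e_j/\mu'$ at $p'$, and put
$$
Q(Z)=\sum_{j=1}^d\overline e_jZ^j,\qquad\zeta=z'(p').
$$
The value of $v_n/\mu'$ at $p'$ is $Q^{(n)}(\zeta)/n!$. By (\ref{eqvn}), for $n\ge1$,
\begin{equation}\label{eqQ}
Q^{(n)}(\zeta)\ne0\quad\text{implies}\quad\rho(p')\le n-1.
\end{equation}

Suppose that $Q=0$. By (c), each $e_j/\mu'$ is a unit or lies in $\fn_{p'}$. So $w$ lies in the monomial ideal $\mu'\fn_{p'}$, and so does $J'(w)$. By (\ref{eqe}),
$$
\cI'+\fn_{p'}=(e_0/\mu')+\fn_{p'}.
$$
As $\rho(p')<\infty$, we have $\cI'\not\subset\fn_{p'}$. Thus $e_0/\mu'$ is a unit, and $\rho(p')=0<d-1$.

Suppose that $Q\ne0$. Then (\ref{eqQ}) gives $\rho(p')\le\deg Q-1\le d-1$. If $\rho(p')=d-1$, then $\deg Q=d$, so $e_d\sim\mu'$. Further, $Q^{(n)}(\zeta)=0$ for $1\le n\le d-1$ by (\ref{eqQ}). Since $\overline e_{d-1}=0$, we have $Q^{(d-1)}(\zeta)=d!\,\overline e_d\,\zeta$. Hence $\zeta=0$.
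\end{proof}

\section{Reduction of $\rho$}\label{SecRed}

We apply Proposition \ref{PropKey} to two ideals. The first is global.

\begin{Proposition}\label{PropGlobal}
Suppose that all points of $\Sigma$ are plain, and let $\cK=\cD^{d-2}\cI$. Then $\rho\le d-2$ on $X_{\cK}$.
\end{Proposition}

\begin{proof}
Nothing changes outside $\Sigma$. At $p\in\Sigma$ take a chart as in Definition \ref{DefPlain}. Then $\fb=(b_0,\ldots,b_{d-2})\hO_p$ is a monomial ideal. We claim that
$$
\cK\hO_p=(z)+\fb.
$$
The left side contains $c_d^{-1}\delta v$, and $c_d^{-1}\partial_z^jv$ for $1\le j\le d-1$. The last of these is a unit times $z$, and modulo $z$ the others generate $\fb$. Conversely, $v-c_0$ lies in $c_d((z^d)+\fb)$, and $\fb$ is stable under $\cD$. So $\cI\hO_p\subset(z^{d-1})+\fb$, and the claim follows on differentiating $d-2$ times.

Let $p'$ lie over $p$. One of $z,b_0,\ldots,b_{d-2}$ generates $\cK\hO_{p'}$; call it $\tau$. Then (a) holds. So does (b), because $\tau\partial_z$ takes all its values in $\cK\hO_p$. The logarithmic derivations of $A$, extended so as to kill $z$, preserve $(z)+\fb$. They therefore extend to $p'$. Since $\eta$ takes a unit value on two of them, $\lambda$ is a unit. Now (c) follows from Definition \ref{DefPlain}.

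By Proposition \ref{PropKey}, $\rho(p')\le d-1$. If equality held, we would have $z\in\tau m_{p'}$, and $\tau^{d-j}$ would divide $b_j$ for $0\le j\le d-2$. This would give $\tau\in\tau m_{p'}$, which is impossible.
\end{proof}

The second ideal is supported at a point. Given a chart at $p\in\Sigma$, set
$$
\cK_p=m_p\prod_{j=0}^{d-2}\left((b_j)+m_p^{d+1}\right)\subset\hO_p.
$$
This ideal is $m_p$-primary, so it is the completion of an ideal sheaf on $X$ whose zero set is $\{p\}$.

\begin{Lemma}\label{LemLocal}
Suppose that $V(\cK)\subset E$, $\cK\hO_p=\cK_p$, and $p'\in X_{\cK}$ lies over $p$. Then $\rho(p')\le d-1$. If equality holds, there is a chart $A'[[z']]$ at $p'$ with the following properties.
\begin{enumerate}
\item $A'$ is the completion of a ring obtained from $A$ by $n\ge1$ quadratic transforms.
\item There are monomials $\tau,\lambda\in A'$ such that $m_AA'=(\tau)$, $\eta=\lambda\eta'$ and
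\begin{equation}\label{eqtrans}
b_0'=\frac{\lambda b_0}{\tau^d},\qquad b_j'=\frac{b_j}{\tau^{d-j}}\quad(1\le j\le d-2).
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
At $p'$ the product $\cK_p$ is generated by a monomial, so the same is true of each factor. Choose a generator $\tau$ of $m_p\hO_{p'}$ among $x,y,z$. The derivation $\tau\partial_z$ preserves $m_p$ and kills the $b_j$, so it preserves $\cK_p$. Thus (a) and (b) hold. For $j\le d-2$ the ideal $(b_j,\tau^{d+1})$ is principal at $p'$. So $b_j$ is a monomial or a multiple of $\tau^{d+1}$, which gives (c). By Proposition \ref{PropKey}, $\rho(p')\le d-1$.

Suppose that equality holds. Then $z'(p')=0$, so $\tau\in A$ and $\xi(z')=1$. Let $A'$ be the kernel of $\xi$, which contains $A$. The map $f\mapsto\sum_{i\ge0}(-z')^i\xi^i(f)/i!$ is a ring retraction of $\hO_{p'}$ onto $A'$ with kernel $(z')$. Hence $A'$ is a power series ring in two variables and $\hO_{p'}=A'[[z']]$. The expansion of $v$ in this ring is (\ref{eqe}), where $e_{d-1}=0$ and $e_d\sim\mu'$. So we have a chart, and 2.\ follows from (\ref{eqb}) and Lemma \ref{LemLambda}.

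Let $\cO^*$ be the local ring of $X_{\cK}\times_X\operatorname{Spec}\hO_p$ at $p'$. It contains $z'$, and $B=\cO^*/(z')$ has completion $A'$. Since $\pi$ is an isomorphism where $u\ne0$, the nonzero ring $B[1/u]$ is a localization of $A=\hO_p/(z)$. So $B$ dominates $A$ and has the same quotient field. Also $B\ne A$, because $m_AB=(\tau)$. Now 1.\ follows from (Q1).
\end{proof}

\begin{Proposition}\label{PropPlain}
After finitely many modifications $X_{\cK}\to X$, we still have $\rho\le d-1$, and every point of $\Sigma$ is plain.
\end{Proposition}

\begin{proof}
Choose a chart at each of the finitely many points $p\in\Sigma$ which are not plain. Let $\cK$ be the product of the ideal sheaves $\cK_p$, and replace $X$ with $X_{\cK}$. By Lemma \ref{LemLocal}, $\rho\le d-1$ still holds. Each nonplain point of the new $\Sigma$ lies over one of the points $p$. Give it the chart of Lemma \ref{LemLocal}, and repeat.

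Suppose that this never ends. There are finitely many nonplain points at each stage, so there is an infinite chain $p_0,p_1,\ldots$ of them, each lying over the one before. Let $A_0\subset A_1\subset\cdots$ be the rings of their charts. In what follows $j\le d-2$, and we disregard those $b_j$ which are zero.

By (\ref{eqtrans}), the $b_j$ change only by monomial factors. So by (Q2), after discarding an initial part of the chain, $u\prod b_j=0$ has normal crossings in $A_0$. Since $p_0$ is not plain, some $b_j$ is not a monomial. Hence $A_0$ has regular parameters $x,y$ such that $E$ is $x=0$ and
$$
b_j\sim x^{r_j}y^{s_j}.
$$
Since $p_1$ is not plain, $y$ is not a monomial in $A_1$. So the $n$ quadratic transforms leading to $A_1$ all follow the curve $y=0$. Thus $A_1$ has regular parameters $x$ and $y/x^n$, and $\tau\sim x$, $\lambda\sim x^n$. By (\ref{eqtrans}), the $s_j$ are unchanged, while
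$$
r_0'=r_0+n(s_0+1)-d,\qquad r_j'=r_j+ns_j-(d-j)\quad(j\ge1).
$$
The same description applies at every later step, each with its own $n\ge1$.

The $r_j$ remain nonnegative, so $s_j\ge1$ for all $j\ge1$. The image of $\cI$ modulo $z$ is $(b_0,b_1)$, where $b_1=0$ if $d=2$. It contains a power of $x$, because $V(\cI)\subset E$. As $y$ divides $b_1$, it follows that $b_0\ne0$ and $s_0=0$. For $j\ge1$, the difference $r_j-r_0$ now increases at each step by
$$
n(s_j-1)+j\ge1.
$$
So for large $i$, the monomial $b_0$ divides all of $b_1,\ldots,b_{d-2}$ at $p_i$. Then $p_i$ is plain, a contradiction.
\end{proof}

\begin{Theorem}\label{ThmPrep}
If $\Phi:X\to S$ is quasi-prepared, there is a product $X_1\to X$ of blowups of nonsingular subvarieties over $E$ such that $X_1\to S$ is prepared.
\end{Theorem}

\begin{proof}
Lemma \ref{LemXK}, with $\cK=\cO_X$, makes $\rho$ bounded. If its maximum is $d-1\ge1$, Propositions \ref{PropPlain} and \ref{PropGlobal} lower it. The Theorem follows by induction.
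\end{proof}

\section{Toroidalization of prepared morphisms}\label{SecTor}

In this section $\Phi$ is prepared, so that $\cJ=\cO_X(-R)$. The set $\Phi(R)$ is finite. Indeed, if a component of $E$ dominates a curve, then the pullback of a generator $\frac{du}{u}\wedge dv$ at a general point of that curve has nonzero residue along the component.

Let $\sigma:S_1\to S$ be the blowup of a point $q\in\Phi(R)$. Let $F$ be the exceptional curve and $D_1=\sigma^{-1}(D)_{red}$. Suppose that $X_1\to X$ is a product of blowups over $E$, such that $X_1\to S$ is quasi-prepared and $m_q\cO_{X_1}$ is invertible. Then we have a quasi-prepared morphism $X_1\to S_1$. The pullback to $S_1$ of a generator of $\Omega_S^2(\log D)$ is a generator of $\Omega_{S_1}^2(\log D_1)$ if $D$ is singular at $q$, and has divisor $F$ otherwise. Hence
\begin{equation}\label{eqJ}
\cJ_{X_1/S}=
\begin{cases}
\cJ_{X_1/S_1}&\text{if $D$ is singular at $q$,}\\
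m_q\,\cJ_{X_1/S_1}&\text{if $D$ is nonsingular at $q$.}
\end{cases}
\end{equation}

\begin{Lemma}\label{LemNode}
Suppose that $D$ is singular at $q$. There is a product $X_1\to X$ of blowups of nonsingular subvarieties over $q$, which is an isomorphism near $R$, such that $\Phi_1:X_1\to S_1$ is a prepared morphism with the same divisor $R$. The sum of the multiplicities of the components of $R$ in $\Phi_1^*D_1$ is smaller than in $\Phi^*D$.
\end{Lemma}

\begin{proof}
Let $D$ be $u_1u_2=0$ at $q$. At a point $p$ over $q$, $u_1$ and $u_2$ are monomials. If their exponent vectors are independent, then $\frac{du_1}{u_1}\wedge\frac{du_2}{u_2}$ does not vanish at $p$, so $p\notin R$. Otherwise one of $u_1,u_2$ divides the other. So the monomial ideal $m_q\cO_X$ is invertible near $R$.

Divide this ideal by its divisorial part, and let $X_1$ be the principalization of the quotient. By Corollary \ref{CorEtale} and (\ref{eqJ}), $\cJ_{X_1/S_1}=\cJ\cO_{X_1}$. The last assertion holds because $\sigma^*D=D_1+F$ and some component of $R$ maps into $F$.
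\end{proof}

\begin{Lemma}\label{LemSmooth}
Suppose that $D$ is nonsingular at $q$. Let $r$ be the largest coefficient of a component of $R$ over $q$. There is a product $X_1\to X$ of blowups of nonsingular subvarieties over $q$ such that $X_1\to S_1$ is a prepared morphism, and all components over $q$ of its divisor $R_1$ have coefficient less than $r$.
\end{Lemma}

\begin{proof}
Let $u,v$ be regular parameters at $q$, with $u=0$ an equation of $D$. Set
$$
\cN=m_q\cO_X+\cJ.
$$
At a point $p$ over $q$ we have $\cJ\hO_p=J(v)=(\mu)$. Choose formal parameters such that $u$ is exactly a power of a product $t$ of powers of the equations of the components of $E$, where the exponents in $t$ have greatest common divisor 1. Use the generators of the logarithmic derivations killing $u$ from the proof of Lemma \ref{LemChart}. They must kill every term of $v$ which is not divisible by $\mu$. Such a term is therefore a constant times a power of $t$. Hence
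$$
\cN\hO_p=(u,v,\mu)=(\mu,\nu),
$$
where the monomial $\nu$ is a power of $t$.

For a component $G$ of $E$, set $a_G=\operatorname{ord}_G\cJ-\operatorname{ord}_G\cN$. Then
\begin{equation}\label{eqa}
a_G<r\quad\text{for every $G$ which meets }\Phi^{-1}(q).
\end{equation}
Indeed, if such a $G$ lies in $R$, it maps to $q$ and $\operatorname{ord}_G\cN>0$. Otherwise $a_G=0$.

We first make $\cN$ invertible while keeping (\ref{eqa}), by blowing up double curves of $E$. Under such a blowup $\Omega^1_X(\log E)$ pulls back to the new sheaf of logarithmic forms, so $\cJ$ and $\cN$ are replaced by their pullbacks.

For $G$ through $p$, put $\ell_G=\operatorname{ord}_G(\mu/\nu)$, so that $a_G=\max(\ell_G,0)$. The ideal $\cN$ fails to be invertible exactly along the double curves $C\subset G\cap G'$ with $\ell_G>0>\ell_{G'}$. Call $(a,b)=(\ell_G,-\ell_{G'})$ the type of $C$. It depends only on $\cJ$ and $\cN$ at the generic point of $C$.

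Blow up a curve $C$ whose type $(a,b)$ is lexicographically largest. The new component has $\ell=a-b<a$, so (\ref{eqa}) persists. Consider a double curve on the new component along which $\cN$ is not invertible. If $a=b$ there is none. If $a>b$, the first entry of its type is $a-b$. If $a<b$, its type is $(a'',b-a)$, where $(a'',b)$ was the type of a curve on $G'$ before the blowup. In each case the type is smaller than $(a,b)$. By induction on the largest type and on the number of curves of that type, we may assume that $\cN$ is invertible.

Now let $\cK=m_q\cO_X\cdot\cN^{-1}$, and let $X_1$ be its principalization. Then $m_q\cO_{X_1}$ is invertible. Outside $V(\cK)$ we have $X_1=X$ and, by (\ref{eqJ}), $\cJ_{X_1/S_1}=\cJ\cN^{-1}$. This is the ideal of $\sum a_GG$, so the conclusions hold there by (\ref{eqa}).

Let $p\in V(\cK)$. Since $\cK+\cJ\cN^{-1}=\cO_X$, we have $\cN=\cJ=(\mu)$ at $p$. Choose a logarithmic derivation $\xi$ at $p$ with $\xi(u)=0$ and $\xi(v)=\mu$. For every $f\in\cK$, the derivation $f\xi$ preserves $\cK$, so it lifts by Lemma \ref{LemLift}. Thus at all points over $p$,
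$$
\cJ_{X_1/S}\supset\mu\cK\cO_{X_1}=m_q\cO_{X_1}.
$$
By (\ref{eqJ}), $\cJ_{X_1/S_1}$ is the unit ideal at these points.
\end{proof}

\begin{Theorem}\label{ThmUnit}
If $\Phi$ is prepared, there are products of blowups of nonsingular subvarieties $X_1\to X$ over $E$, and $S_1\to S$ over $D$, such that $X_1\to S_1$ is a quasi-prepared morphism with $\cJ_{X_1/S_1}=\cO_{X_1}$.
\end{Theorem}

\begin{proof}
Suppose that $R\ne0$. Apply Lemma \ref{LemNode} as long as $\Phi(R)$ contains a singular point of $D$. This leaves $R$ unchanged, and it stops by the last assertion of that lemma. Then apply Lemma \ref{LemSmooth} once at each point of $\Phi(R)$. The largest coefficient of $R$ has now dropped, and we conclude by induction.
\end{proof}

\section{Proof of the Main Theorems}

We include the standard local calculation which identifies the morphisms we have constructed.

\begin{Lemma}\label{LemForms}
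If $\Phi$ is quasi-prepared and $\cJ=\cO_X$, then $\Phi$ is monomial, and is toroidal with respect to $E$ and $D$.
\end{Lemma}

\begin{proof}
Let $x_1,\ldots,x_s$ define the components of $E$ through $p$, and let $u,v$ be regular parameters at $q=\Phi(p)$. If $q\notin D$, then $u,v$ are part of a system of uniformizing parameters at $p$, since $\Phi$ is smooth there. Otherwise we may assume that $D$ is $u=0$ or $uv=0$. On an \'etale neighborhood we may multiply the $x_i$ by roots of units, and so assume that $u=x^{\alpha}$, in multi-index notation.

If $D$ is $u=0$, then $dv$ does not vanish at $p$ as a logarithmic form. So we can take $v=x_{s+1}$ as a further parameter.

If $D$ is $uv=0$, then $v=\epsilon x^{\beta}$ with $\epsilon$ a unit. If $\alpha$ and $\beta$ are independent, another such change of the $x_i$ gives $u=x^{\alpha}$ and $v=x^{\beta}$. If they are dependent, then
$$
\frac{du}{u}\wedge\frac{dv}{v}=\frac{du}{u}\wedge\frac{d\epsilon}{\epsilon}.
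$$
So $d\epsilon$ does not vanish at $p$ as a logarithmic form, and we can take $x_{s+1}=\epsilon$.

Thus $\Phi$ is monomial. Now add 1 to each parameter, on $X$ or on $S$, which vanishes at the point but does not define a component of the divisor. The same equations then describe a toric morphism between products of copies of ${\mathbb A}^1$ and ${\mathbb G}_m$, with $E$ and $D$ corresponding to the complements of the tori.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmTor}]
The open set $X-E_X$ is nonsingular and smooth over $S$, so its image avoids $\operatorname{sing}(S)\cup D_S$. By (R) and (P), blowups over $\operatorname{sing}(S)\cup D_S$ make $S$ nonsingular and the preimage of $D_S$ a SNC divisor.

Resolve $X$ by (R). Lift $\Phi$ through the blowups of $S$ one at a time, by principalizing the pullback of the ideal of each center. Then principalize the ideal of the preimage of $E_X$. In these uses of (P) we take the divisor to be empty. All centers lie over $E_X$, and the resulting morphism is quasi-prepared. Now apply Theorem \ref{ThmPrep}, Theorem \ref{ThmUnit} and Lemma \ref{LemForms}.
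\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMon}]
By (R) we may assume that $X$ is nonsingular. By generic smoothness, $\Phi$ is smooth over the complement of some reduced 1 cycle $D_S$ on $S$. So Theorem \ref{ThmTor} applies.
\end{proof}

\section{Glossary of Notations and Definitions}

monomial at $p$, $\fn_p$, $\cD^r$, $\sim$: Section \ref{SecNot}.

quasi-prepared: Definition \ref{DefQP}.

$\cJ$, $\cI$, $R$, $\rho$, prepared: Definition \ref{DefRho} and the paragraph before it.

$X_{\cK}$: Lemma \ref{LemXK}.

local pair, $J(f)$, $\mu$, $\Sigma$: before Definition \ref{DefChart}.

chart, $\eta$, $\delta$, $c_j$, $b_j$: Definition \ref{DefChart} and the paragraph after it.

plain: Definition \ref{DefPlain}.

$\tau$, $\lambda$, $e_j$: Section \ref{SecKey}.

\begin{thebibliography}{BBGM}

\bibitem[Ab]{Ab} {\sc Abhyankar, S.}, On the valuations centered in a local domain, Amer. J. Math. 78 (1956), 321--348.

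\bibitem[ATW]{ATW} {\sc Abramovich, D., Temkin, M. and W{\l}odarczyk, J.}, Principalization of ideals on toroidal orbifolds, J. Eur. Math. Soc. 22 (2020); arXiv:1709.03185.

\bibitem[Ar]{Ar} {\sc Artin, M.}, Algebraic approximation of structures over complete local rings, Publ. Math. I.H.E.S. 36 (1969), 23--58.

\bibitem[B]{B} {\sc Belotto da Silva, A.}, Global resolution of singularities in 1-dimensional foliated spaces, arXiv:1211.2308.

\bibitem[BB]{BB} {\sc Belotto da Silva, A. and Bierstone, E.}, Monomialization of a quasianalytic morphism, Ann. Sci. \'Ecole Norm. Sup. (2023); arXiv:1907.09502.

\bibitem[BBGM]{BBGM} {\sc Belotto da Silva, A., Bierstone, E., Grandjean, V. and Milman, P.}, Resolution of singularities of the cotangent sheaf of a singular variety, Advances in Math. 307 (2017); arXiv:1504.07280.

\bibitem[BM]{BM} {\sc Bierstone, E. and Milman, P.}, Functoriality in resolution of singularities, Publ. Res. Inst. Math. Sci. 44 (2008), 609--639.

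\bibitem[C1]{C1} {\sc Cutkosky, S.D.}, Monomialization of morphisms from 3-folds to surfaces, Lecture Notes in Math. 1786, Springer Verlag (2002); arXiv:math/0010002.

\bibitem[C2]{C2} {\sc Cutkosky, S.D.}, A simpler proof of toroidalization of morphisms from 3-folds to surfaces, Ann. Inst. Fourier 63 (2013); arXiv:1006.5369.

\bibitem[C3]{C3} {\sc Cutkosky, S.D.}, Corrigendum to ``A simpler proof of toroidalization of morphisms from 3-folds to surfaces'', Ann. Inst. Fourier 74 (2024), 2505--2521.

\bibitem[CK]{CK} {\sc Cutkosky, S.D. and Kashcheyeva, O.}, Monomialization of strongly prepared morphisms from nonsingular $n$-folds to surfaces, J. Algebra 275 (2004).

\bibitem[GKK]{GKK} {\sc Greb, D., Kebekus, S. and Kov\'acs, S.}, Extension theorems for differential forms and Bogomolov--Sommese vanishing on log canonical varieties, Compositio Math. 146 (2010), 193--219.

\bibitem[H]{H} {\sc Hironaka, H.}, Resolution of singularities of an algebraic variety over a field of characteristic zero, Annals of Math. 79 (1964), 109--326.

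\bibitem[J1]{J1} {\sc Jiang, Y.}, A new proof of monomialisation from 3-folds to surfaces, arXiv:2502.17996.

\bibitem[J2]{J2} {\sc Jiang, Y.}, Local resolution of the second log-Fitting ideal, arXiv:2611.04723.

\bibitem[K]{K} {\sc Koll\'ar, J.}, Lectures on resolution of singularities, Annals of Math. Studies 166, Princeton University Press (2007).

\bibitem[W]{W} {\sc W{\l}odarczyk, J.}, Simple Hironaka resolution in characteristic zero, J. Amer. Math. Soc. 18 (2005), 779--822.

\end{thebibliography}

\end{document}
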